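\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{{\mathrm{tr}\,}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact random matrix evaluation of non-perturbative QCD amplitudes in quenched and eikonal approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Effective locality has led to a random matrix integral for the strong coupling fermionic amplitudes of QCD, so far evaluated only after further simplifications. Here it is evaluated at any number of colors $N_c$, keeping the absolute values of the Vandermonde determinant, the trace constraint and the full orthogonal average. For $m\le 2N_c^2-1$, the $2m$-point function reduces to an explicit $(m^2-m+1)$-fold integral. The $4$-point function is a triple integral of elementary functions, is entire in the square root of the coupling, and admits exact color integrations. The first two terms of the large impact parameter expansion are obtained in closed form for every $m$.
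\end{abstract}

\maketitle

\section{\label{SEC:1}Introduction}

Once the gluon exchanges between quarks are summed, the fermionic Green's functions of QCD are found to involve a contact interaction mediated by $(f\cdot\chi)^{-1}$, where $\chi$ is Halpern's auxiliary field. This is the \textit{effective locality} property~\cite{QCD1,QCD2,Review}. At strong coupling, in quenched and eikonal approximations, Fried, Grandou and Sheu~\cite{FGS} replaced $f\cdot\chi$ by a real symmetric traceless random matrix of size $N=4(N_c^2-1)$. They then wrote the $4$-point amplitude as a finite sum of products of Meijer functions.

That formula rests on three simplifications, all acknowledged in Ref.~\cite{FGS}. The absolute values of the Vandermonde determinant are dropped, the trace constraint is ignored, and only a leading part of the $O(N)$ average is kept. Ref.~\cite{FGH} carries the $O(N)$ average to higher orders, but retains the sum over Vandermonde monomials. Refs.~\cite{GT,GGH} force the eigenvalues into opposite pairs, and Ref.~\cite{GT} also uses the large-$N$ semicircle law. In random matrix theory, the closest work is that of Fyodorov and Nock~\cite{FN}. They evaluate related averages of half-integer powers of determinants at large $N$, and the simplest one at finite $N$, without a trace constraint. To our knowledge, the integral of Ref.~\cite{FGS} has not been evaluated as it stands.

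The present article removes all three simplifications. Section~\ref{SEC:2} defines the integral and shows why the absolute values must be kept. Section~\ref{SEC:3} gives an exact reduction of the $2m$-point function, and its expansion at small $g\varphi(b)$. Section~\ref{SEC:4} treats the $4$-point function, color integrations included. Consequences and limitations are discussed in Section~\ref{SEC:5}, and the expansion is proven in the Appendix.

\section{\label{SEC:2}The constraints on the random matrix integral}

Consider $m$ quarks with momenta $p_k$ and auxiliary color vectors $\Omega_k\in\mathbb{R}^{N_c^2-1}$, and set $V_k=p_k\otimes\Omega_k\in\mathbb{R}^N$. As in Section~III of Ref.~\cite{FGS}, the interaction is
\begin{equation}\label{S}
\tr SM^{-1}=\frac{g}{4\sqrt{N_c}}\sum_{1\le k<l\le m}\frac{\varphi(b_{kl})}{E_{kl}\,p_{kl}}\;V_k^TM^{-1}V_l ,
\end{equation}
which defines a real symmetric matrix $S$. Here $\varphi$ is the dimensionless impact parameter profile, and $E_{kl}$, $p_{kl}$ are the center of mass energy and momentum of each quark in the pair. Scalar products in $\mathbb{R}^N$ are Euclidean, as the $O(N)$ diagonalization of Ref.~\cite{FGS} requires.

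For a real symmetric matrix $X$ with signature $\mathrm{sgn}\,X$, write
\begin{equation}\label{dpm}
d_\pm(X)=\det(0\pm iX)^{-1/2}=|\det X|^{-1/2}\,e^{\mp i\pi\,\mathrm{sgn}X/4}.
\end{equation}
Up to a constant phase, $d_-(M)$ is the branch of $\det M^{-1/2}$ used in Ref.~\cite{FGS}. Before the color integrations, the amplitude normalized to unity at $\varphi=0$ is
\begin{equation}\label{F}
F_\kappa(S)=\frac{\int\dd M\,\delta(\tr M)\,e^{-\frac{\kappa}{2}\tr M^2}\,d_-(M)\,e^{-i\,\tr SM^{-1}}}{\int\dd M\,\delta(\tr M)\,e^{-\frac{\kappa}{2}\tr M^2}\,d_-(M)} ,
\end{equation}
continued from $\mathrm{Re}\,\kappa>0$ to the physical value $\kappa=i$. The Appendix shows that the integrals converge absolutely at $\mathrm{Re}\,\kappa>0$ and that the continuation exists. Rescaling $M$ gives $F_\kappa(S)=F_1(\sqrt{\kappa}\,S)$ for $\kappa>0$, so we mostly work with $F\equiv F_1$.

Equation~(\ref{F}) is taken as the definition of the problem. It is a model for the original $\chi$-integral, a point to which we return in Section~\ref{SEC:5}.

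In terms of the eigenvalues $\xi_j$ of $M$, the measure contains $|\Delta(\xi)|$, with $\Delta=\prod_{j<k}(\xi_j-\xi_k)$. After the $O(N)$ average, all other factors are symmetric in the $\xi_j$. Replacing $|\Delta|$ by $\Delta$ therefore gives zero identically. The same is visible in the final formula of Ref.~\cite{FGS}. It has the form $\sum_\pi\mathrm{sgn}(\pi)\prod_jG(\pi(j)-1)$, summed over permutations, with one and the same function $G$ in every factor, and such a sum vanishes.

Nor can one assume that the eigenvalues of $f\cdot\chi$ come in opposite pairs. For $N_c=2$, $\chi^a_{ij}=\epsilon_{aij}$ and $\chi^a_{0i}=0$, they are $2,1,0,-1$, with multiplicities $1,3,3,5$.

Let $\langle\cdot\rangle$ be the normalized average with weight $e^{-\frac12\tr M^2}$, and $\langle\cdot\rangle_0=\sqrt{2\pi N}\,\langle\delta(\tr M)\,\cdot\,\rangle$ its traceless version. We use the representation, for $n\times n$ matrices,
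\begin{equation}\label{Gauss}
\det(\varepsilon\pm iX)^{-1/2}=\int\frac{\dd^nx}{(2\pi)^{n/2}}\,e^{-\frac12x^T(\varepsilon\pm iX)x},\qquad s\equiv\tfrac12x^Tx .
\end{equation}
Since $\langle e^{\frac i2x^TMx}\rangle_0=e^{-(N-1)s^2/2N}$, dominated convergence as $\varepsilon\to0$ gives
\begin{equation}\label{Z}
Z_N\equiv\langle d_-(M)\rangle_0=\frac{\Gamma(N/4)}{2\,\Gamma(N/2)}\left(\frac{2N}{N-1}\right)^{N/4}.
\end{equation}
Inserting a source $e^{i\sqrt{2\lambda}\,e^Tx}$ in Eq.~(\ref{Gauss}), with $e$ a unit vector and $\lambda>0$, gives in the same way
\begin{equation}\label{rank1}
F(\lambda\,ee^T)=\frac{1}{Z_N\,\Gamma(N/2)}\int_0^\infty\dd s\;s^{N/2-1}\,e^{-(N-1)s^2/2N}\;{}_0F_1\!\left(\tfrac N2;-\lambda s\right).
\end{equation}
This shortcut is not available for Eq.~(\ref{S}), whose matrix $S$ is indefinite.

\section{\label{SEC:3}Fermionic $2m$-point amplitudes in exact form}

Set $r=m-1$, $n=N-r$ and $\nu=n-1$, and assume $r\le N/2$. Choose an $N\times r$ matrix $Q$ with orthonormal columns whose span contains $V_2,\dots,V_m$, and complete it to an orthogonal matrix $(Q,Q_\perp)$. By Eq.~(\ref{S}), $Q_\perp^TSQ_\perp=0$. The kinematics is thus contained in
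\begin{equation}
S_1=Q^TSQ,\qquad S_2=2\,Q_\perp^TSQ .
\end{equation}

Let $A$ and $C$ be real symmetric $r\times r$ matrices, with $C>0$. Put $G=A^2+C$ and $W=G^{-1/2}AG^{-1/2}$, and define
\begin{equation}\label{K}
K=e^{\,i(-1)^r\,\tr S_1W}\;{}_0F_1\!\left(\tfrac n2;\,-\tfrac14\,S_2^TS_2\,(G^{-1}-W^2)\right),
\end{equation}
where ${}_0F_1$ is the Bessel function of matrix argument~\cite{Muirhead}. Let $t_1,\dots,t_r$ be the eigenvalues of $A^{-1}C$, which are real, and let $t_{r+1}=\dots=t_n=0$. For $\mathrm{Im}\,\xi<0$, with principal square roots, define the polynomial in $\zeta=(\zeta_1,\dots,\zeta_r)$
\begin{equation}\label{R}
\mathcal{R}(\xi,\zeta)=\prod_{j=1}^r\Big(1+\frac{\partial}{\partial u_j}\Big)\,\prod_{l=1}^n\frac{\prod_{j}(\zeta_j-t_l)}{\big[\,i\big(\xi-t_l+\sum_{j}u_j/(\zeta_j-t_l)\big)\big]^{1/2}}\;\Bigg|_{u=0}.
\end{equation}
Finally, let $\mathbb{E}_\eta$ be the average over $\eta\in\mathbb{R}^r$ with density proportional to
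\begin{equation}\label{eta}
\Delta(\eta)^4\,\exp\Big[-\sum_j\eta_j^2+\frac{2}{\nu+2r}\Big(\sum_j\eta_j\Big)^2\Big].
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \textit{The amplitude is exactly}
\begin{equation}\label{main}
F(S)=\mathcal{N}_r\int\dd A\int_{C>0}\dd C\;\frac{(\det C)^{\frac{n-r-1}{2}}\,e^{-\frac12\tr A^2-\tr C}}{\det(A^2+C)^{N/2}}\,(\det A)^r\,d_+(A)\;K\;\Phi ,
\end{equation}
\textit{where, with $\sigma=\xi+\tr A$ and $\zeta_j=-\sigma/\nu+i\eta_j$,}
\begin{equation}\label{Phi}
\Phi=\frac{1}{2\pi\sqrt{\nu}}\int_{\mathbb{R}-i}\dd\xi\;e^{-\frac{\xi^2}{2}-\frac{\sigma^2}{2\nu}}\;\mathbb{E}_\eta\,\mathcal{R}(\xi,\zeta),\qquad
\mathcal{N}_r=\frac{\sqrt{2\pi N}}{2^{r/2}\,\pi^{r(r+1)/4}\,\Gamma_r(n/2)\,Z_N}.
\end{equation}
\textit{The integral over $A$ and $C$ converges absolutely.}
\medskip

Here $\Gamma_r$ is the multivariate Gamma function. The average $\mathbb{E}_\eta$ of a polynomial is a finite sum of Gaussian moments, so $r(r+1)+1=m^2-m+1$ integrations remain. The size $N$ enters only as a parameter. At $N_c=3$ and $m=2$, three integrations replace the $527$ of Eq.~(\ref{F}).

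The idea is to change variables on the directions of the quark currents, leaving $M$ undiagonalized. The Jacobian then combines with $\det M^{-1/2}$ into a polynomial times a single Gaussian integral.

\medskip
\noindent\textit{Proof.} (i) \textit{The orthogonal average.} Let $W=Q^TM^{-1}Q$ and $Y=Q_\perp^TM^{-1}Q$. Then $\tr SM^{-1}=\tr S_1W+\tr S_2^TY$ and $Y^TY=Q^TM^{-2}Q-W^2$. By $O(N)$ invariance we may average over the frame $(Q,Q_\perp)$ at fixed $S_1,S_2$. The average over $Q_\perp\to Q_\perp O$, $O\in O(n)$, replaces $e^{-i\tr S_2^TY}$ by ${}_0F_1(\frac n2;-\frac14S_2^TS_2Y^TY)$ (Theorem~7.4.1 of Ref.~\cite{Muirhead}).

In the remaining average over $Q$, at fixed $M$, substitute
\begin{equation}
Q=MUG^{-1/2},\qquad G=U^TM^2U,\qquad U^TU=1 .
\end{equation}
This map commutes with the right action of $O(r)$, so its Jacobian is that of the induced map on $r$-planes. The matrix $M$ multiplies volumes by $\det G^{1/2}$ on the plane spanned by $U$, and by $|\det M|\det G^{-1/2}$ on the quotient space. The Jacobian is therefore
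\begin{equation}
\big(|\det M|\det G^{-1/2}\big)^r\,\big(\det G^{1/2}\big)^{-n}=|\det M|^r\det G^{-N/2},
\end{equation}
as is known from directional statistics~\cite{Chikuse}. Moreover $W=G^{-1/2}U^TMU\,G^{-1/2}$ and $Q^TM^{-2}Q=G^{-1}$. By invariance again, $U$ may be taken to consist of the first $r$ basis vectors. With
\begin{equation}
M=\begin{pmatrix}A&B^T\\ B&D\end{pmatrix},\qquad C=B^TB,
\end{equation}
one has $U^TMU=A$ and $G=A^2+C$.

For real $\xi$, $|\xi|(0-i\xi)^{-1/2}=i\xi\,(0+i\xi)^{-1/2}$. As $N$ is a multiple of $4$, it follows that
\begin{equation}
|\det M|^r\,d_-(M)=(\det M)^r\,d_+\big((-1)^{r-1}M\big).
\end{equation}
We substitute $M\to(-1)^{r-1}M$, which produces the sign in Eq.~(\ref{K}), and obtain
\begin{equation}
Z_N\,F(S)=\big\langle(\det M)^r\,d_+(M)\,\det G^{-N/2}\,K\big\rangle_0 .
\end{equation}
This converges absolutely: $|K|\le1$, and the same change of variables shows that the average of the modulus of the other factors is $\langle|\det M|^{-1/2}\rangle_0$.

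Put $\Theta=BA^{-1}B^T$, whose eigenvalues are the $t_l$. Determinants multiply and signatures add under a Schur complement, so $d_+(M)=d_+(A)\,d_+(D-\Theta)$. Inserting the Gaussian density of $A$ and the Wishart density of $C$ gives Eq.~(\ref{main}), with
\begin{equation}\label{Phidef}
\Phi=\big\langle\delta(\tau+\tr D)\,f(D)\big\rangle,\qquad f(D)=\det(D-\Theta)^r\,d_+(D-\Theta),\qquad\tau=\tr A .
\end{equation}

(ii) \textit{The average over $D$.} We use Desrosiers' duality (Proposition~1 of Ref.~\cite{Desrosiers}, at $\beta=1$). For any symmetric $n\times n$ matrix $X$,
\begin{equation}\label{duality}
\big\langle\det(X+D)^r\big\rangle=\mathbb{E}_y\prod_{j=1}^r\det(X+iy_j),
\end{equation}
where $y\in\mathbb{R}^r$ has density proportional to $\Delta(y)^4e^{-\sum y_j^2}$. Both sides are polynomials in $X$, so $X$ may be complex.

Represent $d_+(D-\Theta)$ by Eq.~(\ref{Gauss}). For a polynomial $P$ one has $\langle e^{\tr JD}P(D)\rangle=e^{\frac12\tr J^2}\langle P(D+J)\rangle$. Take $J=z-\frac i2xx^T$, for which $\tr J^2=\nu z^2+(z-is)^2$. Then
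\begin{equation}
\big\langle e^{z\,\tr D}f(D)\big\rangle=\int\frac{\dd^nx}{(2\pi)^{n/2}}\;e^{\frac i2x^T\Theta x+\frac\nu2z^2+\frac12(z-is)^2}\;\mathbb{E}_y\prod_j\det\Big(z+iy_j-\Theta-\frac i2xx^T\Big).
\end{equation}
The limit $\varepsilon\to0$ is justified on the left by $|f|=|\det(D-\Theta)|^{r-1/2}$, and on the right by the factor $e^{-s^2/2}$. Now insert
\begin{align}
e^{\frac12(z-is)^2}&=\int_{\mathbb{R}-i}\frac{\dd\xi}{\sqrt{2\pi}}\;e^{-\xi^2/2+z\xi-i\xi s},\\
\det\Big(\zeta-\Theta-\frac i2xx^T\Big)&=\det(\zeta-\Theta)\,(1+\partial_u)\,e^{-\frac i2u\,x^T(\zeta-\Theta)^{-1}x}\Big|_{u=0}.
\end{align}
Since $|e^{-i\xi s}|=e^{-s}$, the $x$-integral is an absolutely convergent Gaussian, and
\begin{equation}\label{Laplace}
\big\langle e^{z\,\tr D}f(D)\big\rangle=e^{\nu z^2/2}\int_{\mathbb{R}-i}\frac{\dd\xi}{\sqrt{2\pi}}\;e^{-\xi^2/2+z\xi}\;\mathbb{E}_y\,\mathcal{R}(\xi,z+iy).
\end{equation}

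(iii) \textit{The trace constraint.} At fixed $\Theta$, $\Phi$ is continuous in $\tau$, and Eq.~(\ref{Laplace}) is integrable along $z=ik$. Fourier inversion therefore applies. For any polynomial $P$,
\begin{equation}\label{kint}
\int\frac{\dd k}{2\pi}\,e^{ik\sigma-\nu k^2/2}\,P(ik)=\frac{e^{-\sigma^2/2\nu}}{\sqrt{2\pi\nu}}\;\mathbb{E}\,P\Big(-\frac\sigma\nu+iy_0\Big),
\end{equation}
where $y_0$ is a centered Gaussian variable of variance $1/\nu$. As $\Delta$ is translation invariant, the variables $\eta_j=y_j+y_0$ have the density~(\ref{eta}). This proves Eq.~(\ref{Phi}). \hfill$\square$
\medskip

Large impact parameters correspond to small $S$. In this regime the answer is explicit for any number of quarks. Write $x_-=\max(-x,0)$, let $\dd v$ be the uniform probability measure on the unit sphere of $\mathbb{R}^N$, and set $h=N/2-1$.

\medskip
\noindent\textbf{Theorem 2.} \textit{For every real symmetric $S$, $F_\kappa(S)$ continues analytically to $\kappa=i$. At $\kappa=1$ and at $\kappa=i$, as $\lambda\downarrow0$,}
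\begin{equation}\label{expansion}
F_\kappa(\lambda S)=1-a_N\,\kappa^{1/4}\lambda^{1/2}\int\dd v\,\sqrt{(v^TSv)_-}\;-\;a'_N\,\kappa^{1/2}\lambda\;\tr S+\mathcal{O}(\lambda^{3/2}).
\end{equation}
\textit{The constants are strictly positive, and given by}
\begin{align}
a_N&=\frac{2^{11/4}}{N}\,\frac{\Gamma(\frac{N+1}{4})}{\Gamma(\frac N4)}\left(\frac{N-2}{N-1}\right)^{\frac14}\left(\frac{N(N-1)^2}{(N-2)^3}\right)^{\frac{N-2}{4}}\Sigma_N,\qquad
a'_N=\sqrt{\frac{8}{N(N-1)}}\;\frac{\Gamma(\frac{N+2}{4})}{\Gamma(\frac N4)},\label{aN}\\
\Sigma_N&=\sum_{j=0}^{h}\frac{(-h)_j\,(\frac{5-N}{4})_j}{j!\,(\frac32)_j}\,\big[(N+1)j+1\big]\left(\frac{2}{N(N-1)}\right)^j.\label{Sigma}
\end{align}

The proof is given in the Appendix.

\section{\label{SEC:4}The $4$-point function and its color structure}

At $m=2$ one has $r=1$, $n=N-1$ and $\nu=2h$. Write $\tr SM^{-1}=\lambda\,e_1^TM^{-1}e_2$, where $e_1,e_2$ are unit vectors at an angle $\theta$. For $p_{1,2}=(E,0,0,\pm p)$,
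\begin{equation}\label{kin}
\lambda=\frac{g\varphi(b)}{4\sqrt{N_c}}\,\frac{E^2+p^2}{Ep}\,|\Omega_1||\Omega_2|,\qquad
\cos\theta=\frac{E^2-p^2}{E^2+p^2}\,\frac{\Omega_1\cdot\Omega_2}{|\Omega_1||\Omega_2|}.
\end{equation}
Introduce the polynomial $q(\sigma)={}_1F_1(-h;\frac12;\frac{\sigma^2}{N\nu})$ and, with $\sigma=\xi+\tau$, the functions
\begin{align}
\Psi(t,\tau)&=\int_{\mathbb{R}-i}\dd\xi\;e^{-\frac{\xi^2}{2}-\frac{\sigma^2}{2\nu}}\;\frac{[\,i(\xi-t)]^{1/2}}{(i\xi)^h}\,\Big[q(\sigma)+\frac{\nu}{2\xi}\,q'(\sigma)\Big],\label{Psi}\\
K(x,c)&=e^{-ixc\cos\theta}\;j\big(x\sqrt{1-c^2}\,\sin\theta\big),\qquad j(y)={}_0F_1\big(h+\tfrac12;-\tfrac14y^2\big),\\
\psi(\rho,x)&=\int_{-1}^1\dd c\;(1-c^2)^{h-\frac12}\,(0+ic)^{\frac12}\,e^{-\rho^2(1-c^2/2)}\;\Psi\Big(\rho\,\frac{1-c^2}{c},\,\rho c\Big)\,K(x,c).\label{psi}
\end{align}

\medskip
\noindent\textbf{Theorem 3.} \textit{For $\lambda>0$,}
\begin{equation}\label{four}
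F(\lambda,\theta)=\mathcal{N}\int_0^\infty\frac{\dd\rho}{\sqrt\rho}\;\psi\Big(\rho,\frac\lambda\rho\Big),\qquad
\mathcal{N}=\frac{1}{\pi^{3/2}Z_N}\Big(\frac{N}{N-2}\Big)^{\frac{N-1}{2}}.
\end{equation}
\textit{This extends to an entire function of $\sqrt\lambda$, of class $C^h$ in $\theta\in\,]0,\pi[$. The physical amplitude is $F(e^{i\pi/4}\lambda,\theta)$.}
\medskip

The integrand is elementary, because $j$ is a Bessel function of half-integer order divided by a power. The theorem also shows that the series in $\sqrt{g\varphi}$ contains no logarithms and converges at any coupling.

\medskip
\noindent\textit{Proof.} Let $t=C/A$ and $\gamma(\xi)=[i(\xi-t)]^{-1/2}(i\xi)^{-h}$. At $r=1$, Eq.~(\ref{R}) reads
\begin{equation}
\mathcal{R}=\gamma(\xi)\Big[\zeta^{\nu+1}-t\zeta^\nu+\frac{\nu t}{2\xi}\,\zeta^{\nu-1}\Big]+\gamma'(\xi)\,\zeta^\nu .
\end{equation}
In Eq.~(\ref{Laplace}), $\mathbb{E}_y(z+iy)^k=P_k(z)\equiv2^{-k}H_k(z)$, with $H_k$ the Hermite polynomial. An integration by parts replaces $\gamma'$ by $(\xi-z)\gamma$. Using $P_{\nu+1}=zP_\nu-\frac\nu2P_{\nu-1}$ and $P_\nu'=\nu P_{\nu-1}$, we may thus replace $\mathbb{E}_y\mathcal{R}$ by
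\begin{equation}
(\xi-t)\,\gamma(\xi)\,\Big[P_\nu(z)-\frac{1}{2\xi}P_\nu'(z)\Big].
\end{equation}
The average in Eq.~(\ref{kint}) turns $P_\nu$ into
\begin{equation}
\Big(\frac{N}{4\nu}\Big)^hH_\nu\Big(\frac{\sigma}{\sqrt{N\nu}}\Big)=-\Big(\frac N\nu\Big)^h(\tfrac12)_h\;q(\sigma),
\end{equation}
because $h$ is odd. It turns $P_\nu'$ into $-\nu\,\partial_\sigma$ of the same expression. Hence
\begin{equation}\label{Phi1}
\Phi=\frac{i\,(N/\nu)^h\,(\frac12)_h}{2\pi\sqrt\nu}\;\Psi(t,\tau).
\end{equation}
Now put $A=\rho c$ and $C=\rho^2(1-c^2)$ in Eq.~(\ref{main}). With $iA\,d_+(A)=(0+iA)^{1/2}$ and $\Gamma(n/2)=\sqrt\pi\,(\frac12)_h$, Eq.~(\ref{four}) follows.

We turn to analyticity. Lowering the contour in Eq.~(\ref{Psi}) shows that $\Psi$ is entire. For $\mathrm{Im}\,t\ge0$ and bounded $\tau$, it is $\mathcal{O}((1+|t|)^{1/2})$. If $\rho>0$ and $\mathrm{Im}\,c\le0$, then $t=\rho(1/c-c)$ has $\mathrm{Im}\,t\ge0$. The integrand of Eq.~(\ref{psi}) is therefore bounded near $c=0$ in the lower half plane. We may indent the $c$-contour along a lower semicircle of any radius $\delta\le\frac12$. In this form $\psi$ is entire in both arguments,
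\begin{equation}
\psi(\rho,x)=\sum_{k,l\ge0}\psi_{kl}\,\rho^kx^l .
\end{equation}

For complex $\rho$ with $0<|\rho|\le L$, choose $\delta=\min(|\rho|,\frac12)$. Then $t$ is bounded on the contour, uniformly in $\rho$. Since $|j(y)|\le e^{|\mathrm{Im}\,y|}$, one has $|K|\le e^{2|x|\delta}$ for real $x$. Consequently
\begin{equation}\label{bound}
|\psi(\rho,x)|\le C_L\,e^{2|\rho x|},\qquad x\in\mathbb{R},\quad|\rho|\le L .
\end{equation}
Splitting the integral~(\ref{four}) at $\rho=\lambda$ and $\rho=1$ gives
\begin{equation}\label{entire}
\frac{F}{\mathcal{N}}=\sqrt\lambda\int_0^1\frac{\dd u}{\sqrt u}\,\psi\Big(\lambda u,\frac1u\Big)+\sum_{k,l}\psi_{kl}\,\frac{\lambda^l-\lambda^{k+\frac12}}{k-l+\frac12}+\int_1^\infty\frac{\dd\rho}{\sqrt\rho}\,\psi\Big(\rho,\frac\lambda\rho\Big).
\end{equation}
Each term converges absolutely and locally uniformly for all complex $\sqrt\lambda$. For the first this is Eq.~(\ref{bound}), and for the second it follows from $\psi$ being entire. For the third, use $|K|\le e^{2|\lambda|}$ on the real $c$-contour and the absolute convergence in Theorem~1. Thus $F$ is entire in $\sqrt\lambda$, and Eq.~(\ref{entire}) can be used directly at the physical phase.

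The last two terms are analytic in $\theta$. In the first, each $\theta$-derivative costs at most a factor of order $x=1/u$. On the other hand, $j$ and its derivatives are $\mathcal{O}(|y|^{-h}e^{|\mathrm{Im}\,y|})$. Up to $h$ derivatives therefore preserve Eq.~(\ref{bound}) when $\sin\theta$ stays away from zero, the extra factor $|1-c^2|^{-h/2}$ being integrable in Eq.~(\ref{psi}). \hfill$\square$
\medskip

There remain the color integrations of Ref.~\cite{FGS}. For each quark they are the map
\begin{equation}
f\ \longmapsto\ f(T)=\int\frac{\dd\alpha\,\dd\Omega}{(2\pi)^{N_c^2-1}}\;e^{-i\alpha\cdot\Omega}\,e^{i\alpha\cdot T}\,f(\Omega),
\end{equation}
where $T^a$ are the fundamental generators, $\tr T^aT^b=\frac12\delta^{ab}$. This is Weyl's symmetric ordering, for which an explicit formula goes back to Nelson~\cite{Nelson}. In the form needed here,
\begin{equation}\label{Nelson}
f(T)=\sum_{k=0}^{N_c}\frac{(-1)^k}{(N_c-1)!}\;\partial_t^{N_c-k}\Big[\,t^{N_c}\!\int\dd z\;zz^\dagger\,(\mathcal{E}_kf)(t\,z^\dagger Tz)\Big]_{t=1}.
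\end{equation}
The vector $z$ is uniform on the unit sphere of $\mathbb{C}^{N_c}$. The operator $\mathcal{E}_k$ is the $k$-th elementary symmetric function $e_k(X)$ of the eigenvalues of $X=\alpha\cdot T$, taken at $\alpha=\partial/\partial\Omega$.

To check Eq.~(\ref{Nelson}), note that a standard complex Gaussian vector $w$ satisfies $(1-X)^{-1}=\det(1-X)\,\mathbb{E}[ww^\dagger e^{w^\dagger Xw}]$ for small $X$. The terms of degree $d$ give
\begin{equation}
X^d=\sum_{k+l=d}(-1)^k\,e_k(X)\,\frac{(N_c+l)!}{(N_c-1)!\;l!}\int\dd z\;zz^\dagger\,(z^\dagger Xz)^l .
\end{equation}
Dividing by $d!$ and summing yields Eq.~(\ref{Nelson}) for exponentials, and hence in general.

Thus $f(T)$ involves at most $N_c$ derivatives of $f$, on the sphere $|\Omega|^2=\omega\equiv(N_c-1)/2N_c$. By Eq.~(\ref{kin}), $\lambda>0$ and $0<\theta<\pi$ there. Since $h=2N_c^2-3\ge2N_c$, Theorem~3 allows Eq.~(\ref{Nelson}) to be applied to both quarks. This gives the color-integrated amplitude $\mathcal{A}$ at any quark mass.

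In the high energy limit $p/E\to1$ one has $\theta=\pi/2$, and the $z$-integrals can be done.

\medskip
\noindent\textbf{Theorem 4.} \textit{At $p=E$,}
\begin{equation}\label{final}
\mathcal{A}=\big[\mathcal{D}(\lambda\partial_\lambda)\big]^2F\Big(\lambda,\frac\pi2\Big)\Big|_{\lambda=\lambda_0}\;\mathbf{1}\otimes\mathbf{1},\qquad
\lambda_0=e^{i\pi/4}\,\frac{\omega\,g\varphi(b)}{2\sqrt{N_c}},
\end{equation}
\textit{where}
\begin{equation}
\mathcal{D}(s)=\frac{1}{N_c}\sum_{k=0}^{N_c-1}\binom{N_c}{k+1}\binom{s/2}{k}\,\omega^{-k}.
\end{equation}

\noindent\textit{Proof.} By Schur's lemma, a function of $|\Omega|^2$ is mapped to a multiple of $\mathbf{1}$. Write $e^{u|\Omega|^2}$ as the average of $e^{\sqrt{2u}\,\alpha\cdot\Omega}$ over a standard Gaussian $\alpha$. Its image is then a Gaussian $SU(N_c)$ average, known in terms of a Laguerre polynomial~\cite{DG}:
\begin{equation}
\frac{1}{N_c}\,\mathbb{E}\;\tr e^{\sqrt{2u}\,\alpha\cdot T}=\frac{e^{u\omega}}{N_c}\,L^{(1)}_{N_c-1}(-u)=\frac{e^{u\omega}}{N_c}\sum_{k=0}^{N_c-1}\binom{N_c}{k+1}\frac{u^k}{k!}.
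\end{equation}
Hence $f(|\Omega|^2)$ is mapped to $N_c^{-1}\sum_k\binom{N_c}{k+1}f^{(k)}(\omega)/k!$. This holds for polynomials by expansion in $u$, and for smooth $f$ by the continuity expressed in Eq.~(\ref{Nelson}). In particular, $|\Omega|^s$ is mapped to $\omega^{s/2}\mathcal{D}(s)$. Apply this to both quarks in each term of the convergent series of Theorem~3. \hfill$\square$
\medskip

At $N_c=3$ one has $\mathcal{D}(s)=1+\frac34s+\frac38s^2$. At $\theta=\pi/2$, $\tr S=0$ and
\begin{equation}
\int\dd v\,\sqrt{(v_1v_2)_-}=\frac{\Gamma(\frac34)^2\,\Gamma(\frac N2)}{2\pi\,\Gamma(\frac{N+1}{2})}.
\end{equation}
Theorems~2 and~4 then give, in units of $\mathbf{1}\otimes\mathbf{1}$,
\begin{equation}\label{SU3}
\mathcal{A}=1-\Big(\frac{47}{32}\Big)^2a_{32}\,\frac{\Gamma(\frac34)^2\,\Gamma(16)}{2\pi\,\Gamma(\frac{33}{2})}\;e^{i\pi/8}\sqrt{\frac{g\varphi(b)}{6\sqrt3}}+\mathcal{O}\big((g\varphi)^{3/2}\big).
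\end{equation}

\section{\label{SEC:5}Discussion}

The random matrix amplitude of Ref.~\cite{FGS} has been evaluated at finite $N$ without further approximation. At $m=2$, a single triple integral takes the place of the sum over Vandermonde monomials, and the color integrations reduce to finitely many derivatives.

The analysis of the quark binding potential in Ref.~\cite{FGS} starts from a next-to-leading term of order $\sqrt{g\varphi}$. That power was read from the individual terms of a sum which, as seen in Section~\ref{SEC:2}, vanishes. Theorem~2 establishes the power, with an explicit non-zero coefficient, and also shows where it comes from. The term is present exactly when $S$ has a negative eigenvalue. For linearly independent $V_k$ this is always so, because Eq.~(\ref{S}) omits the self-energy terms $k=l$, and a non-zero symmetric matrix with zero diagonal is indefinite. A treatment of self-energies that made $S$ non-negative would remove it.

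Theorem~4 also bears on the term linear in the cubic Casimir operator reported in Ref.~\cite{FGH}. Replacing a quark by an antiquark, $T^a\to-(T^a)^T$, reverses the sign of that operator but leaves Eq.~(\ref{final}) unchanged. At $p=E$, the exact amplitude therefore has no part that is odd in the cubic Casimir operator.

The results have definite limits. For $m>2$, as in Ref.~\cite{FGS}, they concern the amplitude before color integration. More importantly, the matrices $f\cdot\chi$ span only $6(N_c^2-1)$ dimensions, that is $48$ out of $527$ at $N_c=3$. The passage to the full traceless ensemble is thus an assumption of the approach, and cannot be a change of variables. Our theorems are exact for Eq.~(\ref{F}), and do not prove that it equals the $\chi$-integral. Evaluating the latter on its own measure remains an open problem.

\appendix
\section{Proof of Eq.~(\ref{expansion})}

Let $H$ be the hyperplane $\sum_j\xi_j=0$, and put $\pi_k=\sum_j\xi_j^k$. After diagonalization, the numerator of $F_\kappa(\lambda S)$ is proportional to the $O(N)$ average of
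\begin{equation}\label{I}
I(\beta)=\int_H\dd\xi\;|\Delta(\xi)|\,w(\xi)\prod_{j=1}^N(0-i\xi_j)^{-1/2}\,e^{-i\beta_j/\xi_j}.
\end{equation}
Here $w=e^{-\kappa\pi_2/2}$ and $\beta_j=\lambda\,v_j^TSv_j$, the $v_j$ being the eigenvectors of $M$.

\medskip
\noindent\textit{1. Expansion for a general weight.} Assume only that $w$ is smooth, and that $w$ and its gradient have Gaussian decay. Insert $1=\sum_l\xi_l^2/\pi_2$, and in the $l$-th term use the $\xi_j$, $j\ne l$, as coordinates on $H$. The function $|\Delta|\,w\,\xi_l^2(0-i\xi_l)^{-1/2}/\pi_2$ is Lipschitz, and decays together with its gradient like a Gaussian. The other singularities $|\xi_j|^{-1/2}$ lie in independent variables. Hence $I$ converges absolutely.

For $j\ne l$, let $R_{jl}(\xi_j)$ be the $l$-th term at $\beta=0$, with the factor $(0-i\xi_j)^{-1/2}$ omitted, integrated over the other coordinates. By the same observations it is bounded and Lipschitz.

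Put $\epsilon_j=e^{-i\beta_j/\xi_j}-1$ and $|\beta|=\max_j|\beta_j|$. Since $|1+\epsilon_j|=1$,
\begin{equation}
\Big|\prod_j(1+\epsilon_j)-1-\sum_j\epsilon_j\Big|\le\sum_{j<k}|\epsilon_j\epsilon_k|,\qquad
|\xi_j-\xi_k|\,|\epsilon_j\epsilon_k|\le|\beta|\,\big(|\epsilon_j|+|\epsilon_k|\big).
\end{equation}
For $j\ne l$ one has $\int|\xi_j|^{-1/2}|\epsilon_j|\,\dd\xi_j=\mathcal{O}(|\beta|^{1/2})$, while $|\xi_l|^{3/2}|\epsilon_l|\le|\beta||\xi_l|^{1/2}$. Using the factor $|\xi_j-\xi_k|$ of $|\Delta|$, the pairs therefore contribute $\mathcal{O}(|\beta|^{3/2})$.

The single term $j=l$ is linear in $\beta_l$ up to $\mathcal{O}(|\beta|^{3/2})$, because $|\epsilon_l+i\beta_l/\xi_l|\le|\beta_l/\xi_l|^{3/2}$. For $j\ne l$, use $\int_0^\infty\xi^{-1/2}(e^{-p/\xi}-1)\,\dd\xi=-2\sqrt{\pi p}$, valid for $\mathrm{Re}\,p\ge0$, on each half line:
\begin{equation}
\int_{-\infty}^{\infty}\dd\xi\;(0-i\xi)^{-1/2}\,\big(e^{-i\beta_j/\xi}-1\big)=-4\sqrt{\pi(\beta_j)_-}\;.
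\end{equation}
This is the contribution of the constant $R_{jl}(0)$. In the contribution of $R_{jl}(\xi)-R_{jl}(0)$, replace $\epsilon_j$ by $-i\beta_j/\xi$. The resulting integral converges, and the error is bounded by a constant times
\begin{equation}
\int\dd\xi\;|\xi|^{1/2}\min\big(|\beta_j/\xi|,\,\beta_j^2/\xi^2\big)=\mathcal{O}(|\beta|^{3/2}).
\end{equation}
Altogether,
\begin{equation}\label{lemma}
I(\beta)=I(0)-4\sqrt\pi\sum_{j\ne l}R_{jl}(0)\sqrt{(\beta_j)_-}+\sum_jL_j\beta_j+\mathcal{O}(|\beta|^{3/2}),
\end{equation}
where the coefficients are convergent integrals, linear in $w$.

\medskip
\noindent\textit{2. The constants at $\kappa=1$.} Each $v_j$ is uniform on the sphere. The $O(N)$ average of Eq.~(\ref{lemma}) thus has the form~(\ref{expansion}), with constants independent of $S$. Taking $S=ee^T$ and expanding Eq.~(\ref{rank1}) gives $a'_N$.

For the other constant, $a_N=4\sqrt\pi\,R/Z_N$, where
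\begin{equation}
R=\Big\langle\sum_j\delta(\xi_j)\prod_{k\ne j}(0-i\xi_k)^{-1/2}\Big\rangle_0 .
\end{equation}
Mehta's integral~\cite{Mehta} gives
\begin{equation}
\int\dd^N\xi\;\delta\Big(\sum_j\xi_j\Big)\,|\Delta|\,e^{-\pi_2/2}=\frac{2^{3N/2}}{\sqrt{2\pi N}}\prod_{j=1}^N\Gamma\Big(1+\frac j2\Big).
\end{equation}
Comparing sizes $N$ and $n=N-1$, one finds
\begin{equation}\label{RY}
R=\sqrt{\frac{N}{2n}}\;\frac{Y}{\Gamma(N/2)},\qquad Y=\big\langle|\det D|\,d_-(D)\big\rangle_0 ,
\end{equation}
with $D$ traceless of size $n$. Now $Y=i^n\sqrt{2\pi n}\,\Phi$, where $\Phi$ is the average~(\ref{Phidef}) at $r=1$, $\Theta=0$ and $\tau=0$. By Eq.~(\ref{Phi1}), only $\Psi(0,0)$ is needed. It follows from the finite expansion
\begin{equation}
q(\xi)+\frac{\nu}{2\xi}\,q'(\xi)=\frac2N\sum_{j=0}^h\binom hj\,\frac{(N+1)j+1}{(\frac32)_j}\,\frac{(i\xi)^{2j}}{(N\nu)^j}
\end{equation}
and from Hankel's integral, taken at $\mu=n/\nu$ and $p=h-\frac12-2j$,
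\begin{equation}
\int_{\mathbb{R}-i}\dd\xi\;e^{-\mu\xi^2/2}\,(i\xi)^{-p}=\frac{\pi\,(\mu/2)^{(p-1)/2}}{\Gamma(\frac{p+1}{2})}.
\end{equation}
The result is
\begin{equation}\label{Y}
Y=\frac2N\,\frac{\Gamma(n/2)}{\Gamma(n/4)}\,\Big(\frac N\nu\Big)^h\Big(\frac{n}{2\nu}\Big)^{\frac{N-3}{4}}\,\Sigma_N .
\end{equation}
Equations~(\ref{Z}), (\ref{RY}) and~(\ref{Y}), with the duplication formula, give Eq.~(\ref{aN}).

For $N\ge8$, the terms $j=0$ and $j=1$ of $\Sigma_N$ are positive. For $j\ge1$, the ratio of term $j+1$ to term $j$ has modulus at most
\begin{equation}
\frac{(N/2)(n/4)}{5}\cdot2\cdot\frac{2}{Nn}=\frac1{10}.
\end{equation}
Hence $\Sigma_N>1$ and $a_N>0$.

Equation~(\ref{Y}) holds for any multiple of $4$, and can be checked by hand at $N=4$. For a traceless $3\times3$ matrix, $\det D=u\,(\tr D^2)^{3/2}/3\sqrt6$, where $u$ is uniform on $[-1,1]$ and $\tr D^2$ is an independent $\chi^2$ variable with five degrees of freedom. This gives $Y=5\sqrt\pi\,(3/4)^{1/4}/(12\,\Gamma(\frac34))$, in agreement with Eq.~(\ref{Y}) and $\Sigma_4=5/6$.

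\medskip
\noindent\textit{3. Continuation to $\kappa=i$.} The contour must be moved at large $\xi$ while preserving the trace constraint and the phases near $\xi_j=0$. Take
\begin{equation}
\tilde\xi_j=\xi_j-i\varepsilon\,\phi_j,\qquad\phi_j=\frac{\xi_j^2\,(\pi_2\xi_j-\pi_3)}{1+\pi_2^2},\qquad0\le\varepsilon\le\frac14 .
\end{equation}
Then $\sum_j\phi_j=0$ and $|\phi|\le2|\xi|$. Moreover $\xi\cdot\phi=(\pi_2\pi_4-\pi_3^2)/(1+\pi_2^2)$. The numerator is strictly positive on $H\setminus\{0\}$, since equality in the Cauchy--Schwarz inequality would force all non-zero $\xi_j$ to be equal. By homogeneity, $\xi\cdot\phi$ exceeds a positive multiple of $\pi_2$ at large $\xi$.

For $\kappa>0$, apply Stokes' theorem in each region of $H$ where the order and the signs of the $\xi_j$ are fixed, cut off at $|\xi_j|\ge\delta$. The integrand is holomorphic along the deformation, and decays because $\mathrm{Re}\sum_j\tilde\xi_j^2\ge\frac34\pi_2$. The walls $\xi_j=\xi_k$ stay inside $\Delta=0$ and contribute nothing. On a wall $|\xi_j|=\delta$, the variable $\tilde\xi_j$ moves by $\mathcal{O}(\delta^2)$ and $1/\tilde\xi_j-1/\xi_j$ is bounded. Such a wall contributes $\mathcal{O}(\delta^{3/2})$, which vanishes as $\delta\to0$. We may therefore set $\varepsilon=\frac14$.

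On the new contour,
\begin{equation}
\mathrm{Re}\,\Big(\kappa\sum_j\tilde\xi_j^2\Big)=\mathrm{Re}\,\kappa\,\big(\pi_2-\varepsilon^2|\phi|^2\big)+2\varepsilon\,\mathrm{Im}\,\kappa\;\,\xi\cdot\phi .
\end{equation}
At large $\xi$ this exceeds a positive multiple of $\pi_2$, for all $\kappa$ in an open sector containing $0\le\arg\kappa\le\pi/2$. The deformed integral is thus holomorphic in that sector. The denominator of Eq.~(\ref{F}) is a non-zero constant times a power of $\kappa$, so $F_\kappa$ continues to $\kappa=i$.

Finally, the functions $\tilde\xi_j/\xi_j$, $(\tilde\xi_j-\tilde\xi_k)/(\xi_j-\xi_k)$ and $1/\tilde\xi_j-1/\xi_j$ are smooth. The first has real part $1$, and the last is bounded. The deformed integral is therefore again of the form~(\ref{I}), with a weight $w=w_0+\lambda w_1+\mathcal{O}(\lambda^2)$. This weight has Gaussian decay together with its gradient, and is holomorphic in $\kappa$. By Eq.~(\ref{lemma}), $F_\kappa(\lambda S)$ has an expansion in $1$, $\lambda^{1/2}$ and $\lambda$, with remainder $\mathcal{O}(\lambda^{3/2})$ and coefficients holomorphic in $\kappa$. For $\kappa>0$ these coefficients are fixed by step~2 and $F_\kappa(S)=F_1(\sqrt\kappa\,S)$. The identity theorem then gives Eq.~(\ref{expansion}) at $\kappa=i$. \hfill$\square$

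\end{document}
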